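# Non-basic functionals on Colombeau spaces: the Garetto–Vernaeve conjecture and an independence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto and Vernaeve conjectured that, for some Hilbert space $H$, the Colombeau module $\mathcal G_H$ carries a continuous linear functional that is not given by a net of classical functionals. We prove the conjecture in ZFC. For separable infinite-dimensional $H$, and for the Colombeau algebras $\mathcal G(\Omega)$, $\mathcal G_c(\Omega)$ and $\mathcal G_{\mathscr S}(\mathbb R^d)$, we show that the existence of such a functional is independent of ZFC. So are the density of generalized functions in the duals of these algebras and the Schwartz kernel theorem for $\mathcal G_{\mathscr S}$. Along the way we remove Martin's Axiom from a lifting theorem of De Bondt, Farah and Vignati, as they asked.

## 1. Introduction

Let $E$ be a complex locally convex space whose topology is given by seminorms $p_1\le p_2\le\cdots$. A net $(u_\varepsilon)_{0<\varepsilon\le1}$ in $E$ is *moderate* if each $p_j(u_\varepsilon)$ is $O(\varepsilon^{-M})$ for some $M$. It is *negligible* if each $p_j(u_\varepsilon)$ is $O(\varepsilon^q)$ for all $q$. Moderate nets modulo negligible nets form a module $\mathcal G_E$ over the ring $\widetilde{\mathbb C}=\mathcal G_{\mathbb C}$. The choices $E=C^\infty(\Omega)$ and $E=\mathscr S(\mathbb R^d)$ give $\mathcal G(\Omega)$ and $\mathcal G_{\mathscr S}(\mathbb R^d)$. The compactly supported elements of $\mathcal G(\Omega)$ form $\mathcal G_c(\Omega)$.

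A *functional* on one of these modules $M$ always means a continuous $\widetilde{\mathbb C}$-linear map $M\to\widetilde{\mathbb C}$. The dual $\mathcal L(M,\widetilde{\mathbb C})$ carries the topology of uniform convergence on bounded sets [4, 5]. Following [6], a functional $T$ on $\mathcal G_E$ is *basic* if there are $T_\varepsilon\in E'$ and $N$ such that
$$|T_\varepsilon|\le\varepsilon^{-N}p_N\ \text{ for small }\varepsilon,\qquad T[u_\varepsilon]=[T_\varepsilon u_\varepsilon].$$
On $\mathcal G_c(\Omega)$ one takes $T_\varepsilon\in\mathcal D'(\Omega)$ and requires this on each $\mathcal D_K(\Omega)$.

### Previous results

Garetto [5] embedded the Colombeau algebras in their duals by integration. In [6] she developed regularization and microlocal analysis in the duals, but the main theorems there are proved only for basic functionals.

For a Hilbert space $H$, Garetto and Vernaeve [7, §4] showed that a functional on $\mathcal G_H$ has a Riesz representation $u\mapsto\langle u,c\rangle$ exactly when it is basic. Under a set-theoretic assumption they showed that the Riesz theorem can fail in an abstract Hilbert $\widetilde{\mathbb C}$-module. For the modules $\mathcal G_H$ they posed the following.

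**Conjecture** ([7, §4]). *For some Hilbert space $H$, there is a non-basic functional on $\mathcal G_H$.*

To my knowledge this has remained open, as has the corresponding question for the three algebras.

### New results

**Theorem A (ZFC).** *For every nonseparable Hilbert space $H$ there is a non-basic functional on $\mathcal G_H$. Thus the conjecture is true.*

The separable case is different. Todorčević's Open Colouring Axiom (OCA) says that every open graph on a separable metrizable space either has an uncountable clique or is covered by countably many independent sets. Like the Continuum Hypothesis (CH), it is consistent relative to ZFC [13].

**Theorem B.** *Let $d,d_1,d_2\ge1$, and let $\Omega\subseteq\mathbb R^d$ be nonempty and open. Each of the following statements is true under OCA and false under CH, and hence is independent of ZFC. In (2) and (3), this applies to each of the three cases separately.*

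1. *Every functional on $\mathcal G_{\ell^2}$ has the form $\langle\cdot,c\rangle$ with $c\in\mathcal G_{\ell^2}$.*
2. *Every functional on $\mathcal G_{\mathscr S}(\mathbb R^d)$, on $\mathcal G(\Omega)$, or on $\mathcal G_c(\Omega)$ is basic.*
3. *The embeddings*
$$\mathcal G_{\mathscr S}\to\mathcal L(\mathcal G_{\mathscr S},\widetilde{\mathbb C}),\qquad \mathcal G_c(\Omega)\to\mathcal L(\mathcal G(\Omega),\widetilde{\mathbb C}),\qquad \mathcal G(\Omega)\to\mathcal L(\mathcal G_c(\Omega),\widetilde{\mathbb C})$$
*have dense range.*
4. *Every continuous $\widetilde{\mathbb C}$-bilinear form on $\mathcal G_{\mathscr S}(\mathbb R^{d_1})\times\mathcal G_{\mathscr S}(\mathbb R^{d_2})$ equals $(u,v)\mapsto K(u\otimes v)$ for a unique functional $K$ on $\mathcal G_{\mathscr S}(\mathbb R^{d_1+d_2})$.*

We also treat all separable Banach spaces. For $f:E\to\mathbb C$ that is homogeneous, meaning $f(\lambda x)=\lambda f(x)$ for $\lambda\in\mathbb C$, put
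$$\|f\|=\sup_{\|x\|\le1}|f(x)|,\qquad \Delta(f)=\sup_{\|x\|+\|y\|\le1}|f(x+y)-f(x)-f(y)|.$$
Call $E$ *stable* if there is $\kappa$ such that $\operatorname{dist}(f,E')\le\kappa\Delta(f)$ whenever $f$ is homogeneous and $\|f\|<\infty$. This is Kalton's $K$-space condition [8], restricted to bounded maps. Hilbert spaces are stable and $\ell^1$ is not (Lemma 7.1).

**Theorem C.** *Let $E$ be an infinite-dimensional Banach space.*

1. *(ZFC) If $E$ is not stable, then $\mathcal G_E$ has a non-basic functional.*
2. *(OCA) If $E$ is separable and stable, then every functional on $\mathcal G_E$ is basic.*
3. *(CH) $\mathcal G_E$ has a non-basic functional.*

The positive results rest on the following lifting theorem.

**Theorem D (OCA).** *Let $(Y,d)$ be any metric space and let $\Phi:\mathbb N^{\mathbb N}\to Y^{\mathbb N}$. Suppose that $\Phi$ is coherent: for all $a,b$ and $\delta>0$, only finitely many $n$ satisfy both $a_n=b_n$ and $d(\Phi(a)_n,\Phi(b)_n)>\delta$. Then there are maps $h_n:\mathbb N\to Y$ such that*
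$$d(\Phi(a)_n,h_n(a_n))\to0\qquad\text{for every }a\in\mathbb N^{\mathbb N}.$$

De Bondt, Farah and Vignati [1] proved this for countable discrete $Y$, and De Bondt and Vignati [2] for separable $Y$. Both assume $\mathrm{MA}_{\aleph_1}(\sigma\text{-linked})$ in addition to OCA. The introduction of [1] asks for its rigidity theorems from OCA alone, and Corollary 4.1 provides this. We need nonseparable $Y$ because the parameter $\varepsilon$ ranges over a continuum.

### Method

Section 6 uses the regularization in [5] of generalized delta functionals $\delta_{\tilde x}[u_\varepsilon]=[u_\varepsilon(x_\varepsilon)]$. They are approximated, in the topology of the dual, by mollifiers at scale $\varepsilon^q$ as $q\to\infty$ [5, Propositions 3.12 and 3.13].

Our counterexamples for Hilbert spaces and for the algebras are patched together from coordinate or point evaluations, which resemble generalized deltas. In the other direction, Theorem D gives every functional a *nonlinear* representative. Regularized deltas then reduce linearization to sums of polynomially many terms, in which negligible errors remain negligible.

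## 2. Conventions

Let $\mathbb N=\{1,2,\dots\}$ and $\varrho=[\varepsilon]$. For $S\subseteq(0,1]$, let $e_S$ be the class of the indicator of $S$. Inequalities between generalized real numbers are inequalities between representatives, up to negligible nets.

By [7, §1.2], a $\widetilde{\mathbb C}$-linear form $T$, or a $\widetilde{\mathbb C}$-bilinear form $B$, is continuous exactly when, for some $N$,
$$|Tu|\le\varrho^{-N}p_N(u),\qquad\text{respectively}\qquad |B(u,v)|\le\varrho^{-N}p_N(u)p_N(v).\tag{1}$$
A set $\mathcal B\subseteq\mathcal G_E$ is bounded if each $p_j$ is bounded on it by a power of $\varrho$. A subset of $\mathcal G_c(\Omega)$ is bounded exactly when its elements are supported in one compact set and it is bounded in $\mathcal G(\Omega)$ [4, Theorem 1.26]. The sets $\{T:|Tu|\le\varrho^q\text{ for all }u\in\mathcal B\}$, with $\mathcal B$ bounded, form a neighbourhood base at $0$ in the dual.

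If $r=(r_n)$ is a sequence with polynomial growth in each seminorm, $\iota(r)$ denotes the class of the net equal to $r_n$ at $\varepsilon=1/n$ and to $0$ elsewhere. Changing finitely many $r_n$ does not change $\iota(r)$.

We often use the principle behind the point value theorem of [11].

**(U)** *Let $g_\varepsilon:A_\varepsilon\to[0,\infty)$, with $A_\varepsilon\neq\emptyset$. Suppose that for every choice of $x_\varepsilon\in A_\varepsilon$ we have $g_\varepsilon(x_\varepsilon)\le\varepsilon^r$ for small $\varepsilon$. Then $\sup g_\varepsilon\le\varepsilon^r$ for small $\varepsilon$. In particular, if $g_\varepsilon(x_\varepsilon)$ is always negligible, so is $\sup g_\varepsilon$.*

To see this, choose $x_\varepsilon$ violating the inequality whenever possible.

## 3. Proof of Theorem A

We use the classical coherent sequence from the construction of an Aronszajn tree [9, Chapter II, §5]. There are injections $g_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $g_\beta|_\alpha$ and $g_\alpha$ differ at only finitely many points whenever $\alpha<\beta$.

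Fix an orthonormal family $(h_\xi)_{\xi<\omega_1}$ in $H$. Call $\alpha<\omega_1$ *admissible* for $x\in H^{\mathbb N}$ if $x_n\perp h_\xi$ for all $n$ and all $\xi\ge\alpha$. By Bessel's inequality, all sufficiently large $\alpha$ are admissible. Put
$$\lambda^\alpha(x)_n=\sum_{\xi<\alpha,\ g_\alpha(\xi)=n}\langle x_n,h_\xi\rangle .$$
The sum has at most one term, so $|\lambda^\alpha(x)_n|\le\|x_n\|$.

Let $\alpha<\beta$ be admissible, and let $D$ be the finite set where $g_\alpha$ and $g_\beta|_\alpha$ differ. Then $\lambda^\alpha(x)_n=\lambda^\beta(x)_n$ for $n\notin g_\alpha[D]\cup g_\beta[D]$. Hence
$$T[u_\varepsilon]=\iota\big(\lambda^\alpha((u_{1/n})_n)\big),\qquad\alpha\text{ admissible},$$
does not depend on $\alpha$. Finitely many sequences have a common admissible ordinal. So $T$ is well defined and $\widetilde{\mathbb C}$-linear, and $|Tu|\le\|u\|$.

Suppose $T$ is basic, say $T_\varepsilon=\langle\cdot,c_\varepsilon\rangle$. Take $\alpha$ admissible for $(c_{1/n})_n$, and let $\beta=\alpha+\omega$. Put $x_n=h_\xi$ if $n=g_\beta(\xi)$ with $\alpha\le\xi<\beta$, and $x_n=0$ otherwise. Then $\langle x_n,c_{1/n}\rangle=0$ for all $n$, so $T\iota(x)=0$. But $\beta$ is admissible for $x$, and $\lambda^\beta(x)_n=1$ for infinitely many $n$. Thus $T\iota(x)\ne0$, a contradiction. ∎

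## 4. Proof of Theorem D

The graph in Step 1 comes from the derivation of $\mathrm{OCA}^\#$ from OCA in [1], which adapts an argument of Moore [10]. Steps 2 and 3 adapt arguments of [2]. The new points are the choice of the sequence $c$ in Step 1, which replaces Martin's Axiom, and Step 4.

Let $X=\mathbb N^{\mathbb N}$. "Meagre" refers to its product topology. In Steps 1–3 assume $Y\subseteq\ell^\infty(\mathbb N,\mathbb R)$, with the supremum metric. The *fine topology* on $X$ is induced by the map
$$a\mapsto(a,\Phi(a))\in\mathbb N^{\mathbb N}\times(\mathbb R^{\mathbb N})^{\mathbb N},$$
where the target has the product topology. It is separable and metrizable.

Fix $\delta>0$. Say that $a,b$ *conflict at* $(n,m)$ if $a_n=b_n=m$ and $d(\Phi(a)_n,\Phi(b)_n)>\delta$. The inequality is witnessed by a single coordinate of $\ell^\infty$, so this condition on $(a,b)$ is open in the fine topology.

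**Step 1. There are a nonmeagre $A\subseteq X$ and $r\in\mathbb N$ such that any two members of $A$ have fewer than $r$ conflicts.**

For $j\ge0$, let $P_j$ be the countable discrete set of partial functions from $\mathbb N$ to $\mathbb N$ whose domain has size $2^{j+1}$. Put
$$\Pi=\prod_{j\ge0}\{0,1\}\times\prod_{j\ge0}P_j,\qquad W=X\times\Pi,$$
with the fine topology on $X$. Join $(a,x,\mu)$ and $(b,y,\nu)$ if $x\ne y$ and, for the least $j$ with $x_j\neq y_j$, we have $\mu_j=\nu_j$ and $a,b$ conflict at every point of the graph of $\mu_j$. This is an open graph on $W$.

Suppose $Z$ is an uncountable clique. Its members have distinct second coordinates. Call a finite binary word $s$ *splitting* if both $s0$ and $s1$ are initial segments of second coordinates of members of $Z$. Every member above $s0$ is joined to every member above $s1$. Hence all members above $s$ have the same value $\mu_{|s|}$, which we call $\pi_s$.

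There are only $2^{j+1}-1$ words of length at most $j$. Proceeding in order of length, we can therefore choose *distinct* numbers $n_s\in\operatorname{dom}\pi_s$ for the splitting words $s$. Take $c\in X$ with $c_{n_s}=\pi_s(n_s)$ for all splitting $s$.

By coherence, for each $(a,x,\mu)\in Z$ there is $N$ such that
$$d(\Phi(a)_n,\Phi(c)_n)\le\delta/2\qquad\text{whenever }n\ge N\text{ and }a_n=c_n.$$
One $N$ works for uncountably many members. Choose $L$ larger than the lengths of the finitely many $s$ with $n_s<N$. Two of these members, say $(a,x,\mu)$ and $(b,y,\nu)$, have $x$ and $y$ agreeing in the first $L$ places. They split at a word $s$ with $n:=n_s\ge N$, so $a$ and $b$ conflict at $(n,c_n)$. But $\Phi(a)_n$ and $\Phi(b)_n$ both lie within $\delta/2$ of $\Phi(c)_n$. This is a contradiction.

By OCA, $W=\bigcup_kW_k$ with each $W_k$ independent. For $a\in X$, apply the Baire category theorem in $\Pi$. It gives $k$ and a cylinder $[s]\times[\sigma]$, with $|s|=|\sigma|$, in which the section $\{(x,\mu):(a,x,\mu)\in W_k\}$ is dense. There are countably many triples $(k,s,\sigma)$, so one triple works for all $a$ in a nonmeagre set $A$. Let $j=|s|$ and $r=2^{j+1}$.

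If $a,b\in A$ had $r$ conflicts, these would form the graph of some $\pi\in P_j$. Choose $(x,\mu)\in[s0]\times[\sigma\pi]$ in the section of $a$, and $(y,\nu)\in[s1]\times[\sigma\pi]$ in the section of $b$. This gives two joined points of $W_k$, a contradiction.

**Step 2. There are maps $h_n:\mathbb N\to Y$ such that, for each $c\in X$, we have $d(\Phi(c)_n,h_n(c_n))\le2\delta$ for all large $n$.**

For nonmeagre $U\subseteq X$, obtain $U^*$ from $U$ by removing all fine-open sets that meet $U$ in a meagre set. By second countability, $U\setminus U^*$ is meagre. Every fine neighbourhood of a point of $U^*$ meets $U$ in a nonmeagre set.

Start with $U_0=V_0=A$ and $n_0=0$. Suppose some $a\in U_l^*$ and $b\in V_l^*$ conflict at a point $(n_{l+1},m)$ with $n_{l+1}>n_l$. Choose fine neighbourhoods $O$ of $a$ and $O'$ of $b$ such that all pairs in $O\times O'$ conflict there. Then $U_{l+1}=U_l\cap O$ and $V_{l+1}=V_l\cap O'$ are nonmeagre.

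Every pair in $U_l\times V_l$ has at least $l$ conflicts, so the process stops at some $l<r$. We obtain nonmeagre sets $U=U_l^*$ and $V=V_l^*$ such that no pair in $U\times V$ conflicts at any $(n,m)$ with $n>n_l$.

The set $V$ is dense in some cylinder of $X$. So there is $N\ge n_l$ such that for all $n>N$ and all $m$ we can choose $b\in V$ with $b_n=m$. Put $h_n(m)=\Phi(b)_n$, and define $h_n$ arbitrarily for $n\le N$. Then
$$d(\Phi(a)_n,h_n(a_n))\le\delta\qquad(a\in U,\ n>N).$$

Suppose that $S=\{n:d(\Phi(c)_n,h_n(c_n))>2\delta\}$ is infinite for some $c$. Comeagre many $a$ agree with $c$ at infinitely many points of $S$, so some $a\in U$ does. This pair $a,c$ violates coherence.

**Step 3. The theorem holds for $Y\subseteq\ell^\infty$.**

For each $i\in\mathbb N$, Step 2 gives maps $(h^i_n)_n$ with eventual error at most $2^{-i}$. There are $N_1<N_2<\cdots$ such that
$$\sup_m d(h^i_n(m),h^{i+1}_n(m))\le2^{1-i}\qquad(n\ge N_i).$$
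Indeed, otherwise a single $c$ could pass through infinitely many violating points $(n,m)$, contradicting the error bounds.

Put $h_n=h^i_n$ for $N_i\le n<N_{i+1}$, and choose $h_n$ arbitrarily for $n<N_1$. For $n\ge N_i$ we have $\sup_md(h_n(m),h^i_n(m))\le2^{2-i}$. Hence $\limsup_nd(\Phi(c)_n,h_n(c_n))\le5\cdot2^{-i}$ for all $c$ and $i$.

**Step 4. The general case.**

We claim that there is a countable $C\subseteq Y$ such that $d(\Phi(a)_n,C)\to0$ for every $a$.

Suppose not, and fix $y_0\in Y$. Recursively choose $a^\xi\in X$, for $\xi<\omega_1$, such that
$$\limsup_nd(\Phi(a^\xi)_n,C_\xi)>0,\qquad C_\xi=\{y_0\}\cup\{\Phi(a^\eta)_n:\eta<\xi,\ n\in\mathbb N\}.$$
There are $\delta>0$ and an uncountable $\Xi\subseteq\omega_1$ such that $S_\xi=\{n:d(\Phi(a^\xi)_n,C_\xi)>\delta\}$ is infinite for all $\xi\in\Xi$. The sets $Z_\xi=\{\Phi(a^\xi)_n:n\in S_\xi\}$, for $\xi\in\Xi$, are at mutual distance at least $\delta$.

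Choose distinct $z_\xi\in\{0,1\}^{\mathbb N}$ for $\xi\in\Xi$. Define $F:Y\to\ell^\infty$ by
$$F(y)_k=\max\Big(0,\ 1-\delta^{-1}d\big(y,\textstyle\bigcup\{Z_\xi:z_\xi(k)=1\}\big)\Big),$$
where $d(y,\emptyset)=\infty$. Then $F$ is Lipschitz and equals $z_\xi$ on $Z_\xi$. So $a\mapsto(F(\Phi(a)_n))_n$ is coherent, and Step 3 gives maps $h_n:\mathbb N\to\ell^\infty$ for it. Each $z_\xi$ is the norm limit of $h_n(a^\xi_n)$ along $S_\xi$. Thus the norm closure of the countable set $\{h_n(m):n,m\in\mathbb N\}$ contains an uncountable $1$-separated set. This is impossible, and the claim follows.

Now replace each $\Phi(a)_n$ by a point of $C$ within distance $d(\Phi(a)_n,C)+1/n$. This affects neither coherence nor the conclusion. Since $C$ embeds isometrically in $\ell^\infty$, Step 3 finishes the proof. ∎

For metric spaces $M_n$, the reduced product $\prod M_n/\mathrm{Fin}$ identifies sequences whose distances tend to $0$. Write $a=_Sb$ if the distances tend to $0$ along $S$. A map $\varphi$ between reduced products is *coordinate-respecting* if, for some automorphism $\alpha$ of $\mathcal P(\mathbb N)/\mathrm{Fin}$, $a=_Sb$ implies $\varphi(a)=_{\alpha(S)}\varphi(b)$.

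**Corollary 4.1 (OCA).** *Let $M_n$ be separable metric spaces and $N_n$ arbitrary metric spaces. Every coordinate-respecting map $\varphi:\prod M_n/\mathrm{Fin}\to\prod N_n/\mathrm{Fin}$ has a lifting $(x_n)\mapsto(k_n(x_{f(n)}))$, where $f$ is a bijection between cofinite subsets of $\mathbb N$. In particular, the main theorem of [2] and Theorem 7 of [1] follow from OCA alone.*

*Proof.* By [1, Theorem 1], OCA implies that $\alpha$ is induced by a bijection between cofinite sets. After reindexing we may assume that $\alpha$ is the identity.

Let $\{x_{n,m}\}_m$ be dense in $M_n$. Let $Y$ be the disjoint union of the $N_n$, with metrics truncated at $1$ and different pieces at distance $1$. Let $\Phi(a)$ represent $\varphi[(x_{n,a_n})_n]$. Then $\Phi$ is coherent, so Theorem D gives maps $h_n$. Values of $h_n$ outside $N_n$ can be replaced by any point of $N_n$ without increasing the errors. Choose $m_n(x)$ with $d(x,x_{n,m_n(x)})<1/n$, and take $k_n=h_n\circ m_n$.

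For [1, Theorem 7], use discrete metrics and [1, Lemma 2.2], which says that a homomorphism with such a lifting is trivial in the sense of that paper. ∎

The rigidity theorems of [1] for fields, linear orders, trees and random graphs are deduced there from its Theorem 7. They too therefore follow from OCA.

## 5. Nonlinear representatives

Call a map $T:\mathcal G_E\to\widetilde{\mathbb C}$ *local* if $e_Su=e_Sv$ implies $e_STu=e_STv$. Functionals are local. Bilinear forms are local on $\mathcal G_{E_1}\times\mathcal G_{E_2}=\mathcal G_{E_1\times E_2}$, because $e_SB(u,v)=B(e_Su,e_Sv)$.

A net of nonempty sets $A_\varepsilon\subseteq E$ is *moderate* if $\sup_{A_\varepsilon}p_j$ is moderate for every $j$.

**Proposition 5.1 (OCA).** *Let $E$ be separable and metrizable, let $T$ be local, and let $(A_\varepsilon)$ be moderate. There are functions $\psi_\varepsilon:A_\varepsilon\to\mathbb C$ such that $(\psi_\varepsilon(u_\varepsilon))_\varepsilon$ represents $T[u_\varepsilon]$ for every choice of $u_\varepsilon\in A_\varepsilon$.*

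*Proof.* Let $I_n=(2^{-n},2^{1-n}]$. A scalar net $z$ is negligible if and only if $\sup_{\varepsilon\in I_n}|z_\varepsilon|^{1/n}\to0$. Equivalently, $|z_{\varepsilon_n}|^{1/n}\to0$ for every choice of $\varepsilon_n\in I_n$. Give $Y=\mathbb C^{(0,1]}$ the metric
$$d(y,y')=\sup_n\sup_{\varepsilon\in I_n}\min\big(1,|y_\varepsilon-y'_\varepsilon|^{1/n}\big).$$

Let $\{x_{n,m}\}_m$ be a dense subset of $\bigcup_{\varepsilon\in I_n}A_\varepsilon$. For $a\in\mathbb N^{\mathbb N}$, the net $u^a_\varepsilon=x_{n,a_n}$ ($\varepsilon\in I_n$) is moderate. Choose a representative $t^a$ of $T[u^a_\varepsilon]$, and put $\Phi(a)_n=1_{I_n}t^a$. Locality, applied to $S=\bigcup\{I_n:a_n=b_n\}$, shows that $\Phi$ is coherent. Let $h_n$ be given by Theorem D.

For $\varepsilon\in I_n$ and $x\in A_\varepsilon$, choose $m_n(x)$ with $p_n(x-x_{n,m_n(x)})\le2^{-n^2}$. Define $\psi_\varepsilon(x)=h_n(m_n(x))_\varepsilon$.

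Let $u_\varepsilon\in A_\varepsilon$, and let $t$ represent $T[u_\varepsilon]$. Fix any points $\varepsilon_n\in I_n$. Put $S=\{\varepsilon_n:n\in\mathbb N\}$ and $a_n=m_n(u_{\varepsilon_n})$. Then $e_S[u_\varepsilon]=e_S[u^a_\varepsilon]$, so $|t_{\varepsilon_n}-t^a_{\varepsilon_n}|^{1/n}\to0$. By the choice of $h_n$, also $|t^a_{\varepsilon_n}-\psi_{\varepsilon_n}(u_{\varepsilon_n})|^{1/n}\to0$. Since the $\varepsilon_n$ were arbitrary, $t_\varepsilon-\psi_\varepsilon(u_\varepsilon)$ is negligible. ∎

## 6. The Colombeau algebras under OCA

On $\mathscr S(\mathbb R^d)$ use the norms $p_m(f)=\sup_{x,\,|\alpha|\le m}\langle x\rangle^m|\partial^\alpha f(x)|$, where $\langle x\rangle=(1+|x|^2)^{1/2}$. Fix a function in $C_c^\infty(-1,1)$ with integral $1$. Let $\phi$ be its $d$-fold tensor power, and put $\phi_t=t^{-d}\phi(\cdot/t)$.

Given $N\in\mathbb N$ and $0<t\le1$, let $h=t^{N+2}$ and define
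$$Z_t=\{z\in h\mathbb Z^d:|z|\le1/h\},\qquad\phi_{t,z}=h^d\phi_t(z-\cdot),\qquad R_tf=\sum_{z\in Z_t}f(z)\phi_{t,z}.$$
For $t=\varepsilon^q$, the $\phi_{t,z}$ are multiples of the regularized deltas of [5]. For fixed $q$ and $m$, both $|Z_t|$ and $\max_{z\in Z_t}p_m(\phi_{t,z})$ are moderate.

**Lemma 6.1.** *We have $p_N(R_tf-f)\le Ct\,p_{N+1}(f)$, with $C$ independent of $t$ and $f$.*

*Proof.* Assume $p_{N+1}(f)\le1$. Put $M_tf(y)=\int f(x)\phi_t(x-y)\,dx$. The mean value theorem gives $p_N(M_tf-f)\le Ct$.

Fix $y$ and $|\alpha|\le N$. Let $g(x)=\partial_y^\alpha\phi_t(x-y)$ and $Q_z=z+[0,h)^d$. Then
$$\partial^\alpha(M_tf-R_tf)(y)=\sum_{z\in h\mathbb Z^d}\int_{Q_z}\big((fg)(x)-(fg)(z)\big)\,dx+h^d\sum_{z\in h\mathbb Z^d\setminus Z_t}(fg)(z).$$
Only cubes inside $y+[-2t,2t]^d$ contribute. Their total volume is at most $(4t)^d$, and on them $\langle x\rangle$ is comparable to $\langle y\rangle$.

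On these cubes $|\nabla(fg)|\le Ct^{-d-N-1}\langle y\rangle^{-N}$. In the second sum $|z|>1/h$, so $|f(z)|\le Ch\langle y\rangle^{-N}$, while $|g|\le Ct^{-d-N}$. Both sums are therefore bounded by $Cht^{-N-1}\langle y\rangle^{-N}=Ct\langle y\rangle^{-N}$. ∎

**Proposition 6.2 (OCA).** *Let $B$ be a bilinear form on $\mathcal G_{\mathscr S}(\mathbb R^{d_1})\times\mathcal G_{\mathscr S}(\mathbb R^{d_2})$ satisfying (1). Then $B(u,v)=[b_\varepsilon(u_\varepsilon,v_\varepsilon)]$ for a net of bilinear forms $b_\varepsilon$ such that*
$$\|b_\varepsilon\|:=\sup\{|b_\varepsilon(f,g)|:p_{N+1}(f)\le1,\ p_{N+1}(g)\le1\}$$
*is moderate.*

*Proof.* Fix $q\in\mathbb N$ and put $t=\varepsilon^q$. For $i=1,2$, let $Z^i$ be the grid $Z_t$ in dimension $d_i$, and let
$$A^i_\varepsilon=\Big\{\sum_{z\in Z^i}c_z\phi_{t,z}:|c_z|\le1\Big\}.$$
These nets of sets are moderate. Proposition 5.1 gives functions $\psi_\varepsilon$ representing $B$ on $A^1_\varepsilon\times A^2_\varepsilon$.

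By bilinearity of $B$ and (U), there is a negligible net $\nu_\varepsilon$ that, for small $\varepsilon$, bounds
$$|\psi_\varepsilon(0,g)|\quad\text{and}\quad|\psi_\varepsilon(f+cf',g)-\psi_\varepsilon(f,g)-c\psi_\varepsilon(f',g)|,$$
as well as the corresponding expressions in the second variable. Here $|c|\le1$ and all arguments of $\psi_\varepsilon$ lie in $A^1_\varepsilon\times A^2_\varepsilon$.

Define the bilinear form
$$b^q_\varepsilon(f,g)=\sum_{z\in Z^1}\sum_{w\in Z^2}\psi_\varepsilon(\phi_{t,z},\phi_{t,w})f(z)g(w).$$
If $p_{N+1}(f)\le1$ and $p_{N+1}(g)\le1$, all partial sums of $R_tf$ and $R_tg$ lie in $A^1_\varepsilon$ and $A^2_\varepsilon$. Adding one term at a time gives
$$|\psi_\varepsilon(R_tf,R_tg)-b^q_\varepsilon(f,g)|\le(|Z^1|+1)(|Z^2|+2)\nu_\varepsilon.$$
The right-hand side is negligible.

Now let $(f_\varepsilon)$ and $(g_\varepsilon)$ be any nets in the unit balls of $p_{N+1}$. They need not be moderate, but $u^q=[R_{\varepsilon^q}f_\varepsilon]$ and $v^q=[R_{\varepsilon^q}g_\varepsilon]$ are well defined. We have shown that
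$$[b^q_\varepsilon(f_\varepsilon,g_\varepsilon)]=B(u^q,v^q).\tag{2}$$
By Lemma 6.1, $p_N(u^q)\le C$ and $p_N(u^{q+1}-u^q)\le C\varrho^q$, and likewise for $v^q$. So (1) gives
$$|B(u^1,v^1)|\le C\varrho^{-N},\qquad|B(u^{q+1},v^{q+1})-B(u^q,v^q)|\le C\varrho^{q-N}.$$
By (2) and (U), there are $\frac12\ge\eta_1>\eta_2>\cdots\to0$ such that
$$\|b^1_\varepsilon\|\le\varepsilon^{-N-1}\quad(\varepsilon\le\eta_1),\qquad\|b^{q+1}_\varepsilon-b^q_\varepsilon\|\le\varepsilon^{q-N-1}\quad(\varepsilon\le\eta_q).$$
Put $b_\varepsilon=b^q_\varepsilon$ for $\eta_{q+1}<\varepsilon\le\eta_q$, and $b_\varepsilon=0$ for $\varepsilon>\eta_1$. Summing a geometric series gives
$$\|b_\varepsilon-b^q_\varepsilon\|\le2\varepsilon^{q-N-1}\qquad(\varepsilon\le\eta_q).\tag{3}$$
In particular, $\|b_\varepsilon\|$ is moderate.

Finally, let $u,v$ be given. After multiplying by a power of $\varrho$, we may choose representatives in the unit balls of $p_{N+1}$. Use them as $f_\varepsilon$ and $g_\varepsilon$. By Lemma 6.1 and (1), $|B(u,v)-B(u^q,v^q)|\le C\varrho^{q-N}$. Together with (2) and (3), this yields
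$$\big|B(u,v)-[b_\varepsilon(u_\varepsilon,v_\varepsilon)]\big|\le3\varrho^{q-N-1}$$
for every $q$. Hence the difference is $0$. ∎

### Proof of Theorem B(2)–(4) under OCA

**Functionals on $\mathcal G_{\mathscr S}$.** Given $T$, apply Proposition 6.2 to $B(u,v)=T(u)v(0)$. Fix $g_0\in\mathscr S$ with $g_0(0)=1$. The net $T_\varepsilon=b_\varepsilon(\cdot,g_0)$ shows that $T$ is basic.

**Density for $\mathcal G_{\mathscr S}$.** Regularization of basic functionals goes back to [6]; we give a direct argument. Choose $N$ with $|T_\varepsilon|\le\varepsilon^{-N}p_N$ for small $\varepsilon$. Put $t=\varepsilon^q$ and $\tau_{\varepsilon,z}=T_\varepsilon\phi_{t,z}$. By Lemma 6.1,
$$\Big|T_\varepsilon f-\sum_{z\in Z_t}\tau_{\varepsilon,z}f(z)\Big|\le C\varepsilon^{q-N}p_{N+1}(f).\tag{4}$$
Choose $M\in\mathbb N$ with $\sum_z|\tau_{\varepsilon,z}|\le\varepsilon^{-M}$ for small $\varepsilon$. Set $s=\varepsilon^{q+M}$ and
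$$w_q=\Big[\sum_{z\in Z_t}\tau_{\varepsilon,z}\phi_s(z-\cdot)\Big]\in\mathcal G_{\mathscr S}.$$
Since $|f(z)-\int\phi_s(z-y)f(y)\,dy|\le Cs\,p_1(f)$, we get
$$\Big|Tu-\int w_qu\Big|\le\varrho^{q-N-1}p_{N+1}(u).$$
Thus $w_q\to T$ uniformly on bounded sets.

**Functionals on $\mathcal G_c(\Omega)$ and $\mathcal G(\Omega)$.** Let $T$ be a functional on $\mathcal G_c(\Omega)$. Take a partition of unity $\chi_i\in C^\infty_c(\Omega)$, and functions $\theta_i\in C_c^\infty(\Omega)$ equal to $1$ on $\operatorname{supp}\chi_i$, with $(\operatorname{supp}\theta_i)_i$ locally finite. Then $T_iu=T(\chi_iu)$ is a functional on $\mathcal G_{\mathscr S}$, and
$$Tu=\sum_iT_i(\theta_iu).$$
For $u$ supported in a fixed compact set, only a fixed finite set of indices contributes. Let $T_{i,\varepsilon}$ and $w_{i,q}$ be obtained from $T_i$ as above. The distributions $\sum_iT_{i,\varepsilon}(\theta_i\,\cdot)$ show that $T$ is basic. The elements $\sum_i\theta_iw_{i,q}\in\mathcal G(\Omega)$ converge to $T$ uniformly on bounded sets.

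If $T$ is a functional on $\mathcal G(\Omega)$, then (1) gives $T=T(\chi\,\cdot)$ for some $\chi\in C_c^\infty(\Omega)$. The same argument applies with a single pair $\chi,\theta$, and the approximants $\theta w_q$ lie in $\mathcal G_c(\Omega)$.

**Existence of kernels.** The classical kernel theorem identifies $\mathscr S(\mathbb R^{d_1+d_2})$ with the completed projective tensor product of $\mathscr S(\mathbb R^{d_1})$ and $\mathscr S(\mathbb R^{d_2})$ [14, Theorem 51.6]. Hence $p_{N+1}\otimes_\pi p_{N+1}\le Cp_M$ on the algebraic tensor product, for some $C$ and $M$. The forms $b_\varepsilon$ of Proposition 6.2 therefore have kernels $K_\varepsilon$ with $|K_\varepsilon|\le C\|b_\varepsilon\|p_M$. These define the required functional $K$.

**Uniqueness of kernels.** Let $T$ be a functional on $\mathcal G_{\mathscr S}(\mathbb R^{d_1+d_2})$ that vanishes on all $u\otimes v$. It is basic, so (4) applies. For every choice of $z_\varepsilon\in Z_t$, the element $[\phi_{t,z_\varepsilon}]$ has the form $u\otimes v$. By (U), $\max_z|\tau_{\varepsilon,z}|$ is negligible, and hence so is $\sum_z|\tau_{\varepsilon,z}|$. Now (4) gives $|Tu|\le C\varrho^{q-N}p_{N+1}(u)$ for all $q$, so $T=0$. ∎

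## 7. Banach spaces

The following facts are due to Kalton [8] and Ribe [12]. We include short proofs of the versions needed here. Combining a lifting theorem with stability of approximate homomorphisms follows the strategy of Farah [3].

**Lemma 7.1.** *Hilbert spaces are stable, and $\ell^1$ is not.*

*Proof.* Let $f$ be homogeneous on a nonzero Hilbert space, with $\|f\|<\infty$. Taking the supremum over finite families, put
$$D=\sup\Big\{\Big|\sum f(x_i)\Big|:\sum x_i=0,\ \sum\|x_i\|=1\Big\}\le\|f\|.$$
Consider the finitely supported functions $\mu$ on the unit sphere, with the $\ell^1$-norm. Let $Q\mu=\sum\mu(x)x$ and $F\mu=\sum\mu(x)f(x)$. The restriction of $F$ to $\ker Q$ has norm at most $D$. By Hahn–Banach it has an extension $G$ of norm at most $D$. Then $F-G=\ell\circ Q$ for a linear $\ell$, and $\|f-\ell\|\le D$. In particular, $\ell$ is bounded.

It remains to bound $D$. Replacing $f$ by $f-\ell$ changes neither $D$ nor $\Delta(f)$, so assume $\|f\|\le D$. Given a family $(x_i)$ as above, let $X,X'$ be independent random vectors, each equal to $x_i/\|x_i\|$ with probability $\|x_i\|$. Then $\mathbb EX=0$, so $\mathbb E\|X+X'\|^2=2$. Therefore
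$$2\Big|\sum f(x_i)\Big|=\big|\mathbb E\big(f(X)+f(X')\big)\big|\le\mathbb E|f(X+X')|+2\Delta(f)\le\sqrt2\,D+2\Delta(f).$$
Hence $D\le(2+\sqrt2)\Delta(f)$.

For $\ell^1$, let $\omega(z)=z\log|z|$, with $\omega(0)=0$. The function $\omega(s+t)-\omega(s)-\omega(t)$ is continuous and homogeneous on $\mathbb C^2$, so it is bounded by $C(|s|+|t|)$. Ribe's maps
$$f_m(x)=\sum_{k\le m}\omega(x_k)-\omega\Big(\sum_{k\le m}x_k\Big)$$
are homogeneous, with $\|f_m\|<\infty$ and $\Delta(f_m)\le2C$. They vanish at the unit vectors $\mathbf e_k$, while $f_m(\mathbf e_1+\dots+\mathbf e_m)=-m\log m$. So $\|f_m-\ell\|\ge\frac12\log m$ for every linear $\ell$. ∎

**Proof of Theorem C(1).** Suppose $E$ is not stable. After scaling and subtracting linear maps, we find homogeneous $f_n$ with
$$\operatorname{dist}(f_n,E')=1,\qquad\|f_n\|\le2,\qquad\Delta(f_n)\le e^{-n}.$$
The map $(u_\varepsilon)\mapsto\iota((f_n(u_{1/n}))_n)$ on moderate nets is additive, since $\Delta(f_n)\le e^{-n}$. It commutes with multiplication by moderate scalar nets and vanishes on negligible nets. It thus defines a functional $T$ with $|Tu|\le2\|u\|$.

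Given any net $T_\varepsilon\in E'$, choose unit vectors $x_n$ with $|f_n(x_n)-T_{1/n}x_n|\ge\frac12$. Then $(T_\varepsilon)$ fails to represent $T$ at $\iota(x)$. ∎

**Proof of Theorem C(2).** Let $T$ satisfy (1). Let $\Sigma$ contain exactly one unit vector from each complex line in $E$. Apply Proposition 5.1 with $A_\varepsilon=\Sigma$, and define $f_\varepsilon(\lambda x)=\lambda\psi_\varepsilon(x)$ for $x\in\Sigma$ and $\lambda\in\mathbb C$.

Every moderate net has the form $\lambda_\varepsilon x_\varepsilon$ with $x_\varepsilon\in\Sigma$ and $\lambda_\varepsilon$ moderate. So $T[u_\varepsilon]=[f_\varepsilon(u_\varepsilon)]$ for all $u$. By (1), additivity of $T$ and (U), we have $\|f_\varepsilon\|\le\varepsilon^{-N-1}$ for small $\varepsilon$, and $\Delta(f_\varepsilon)$ is negligible. For small $\varepsilon$, stability gives $T_\varepsilon\in E'$ with
$$\|f_\varepsilon-T_\varepsilon\|\le\kappa\Delta(f_\varepsilon)+e^{-1/\varepsilon}.$$
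This net shows that $T$ is basic. ∎

For $E=\ell^2$, Lemma 7.1 applies, and $T_\varepsilon=\langle\cdot,c_\varepsilon\rangle$ with $c_\varepsilon$ moderate. This proves Theorem B(1) under OCA.

## 8. Counterexamples under CH

Let $V=\prod_nM_n(\mathbb C)$, where matrices carry the operator norm. Let $\mathbf 1\in V$ be the sequence of identity matrices.

**Lemma 8.1 (CH).** *There is a map $\Lambda:V\to\mathbb C^{\mathbb N}$ such that, for all $x,y\in V$ and $a,b\in\mathbb C^{\mathbb N}$, the following hold for all large $n$:*

- *$\Lambda(ax+by)_n=a_n\Lambda(x)_n+b_n\Lambda(y)_n$;*
- *$|\Lambda(x)_n|\le2\|x_n\|$ and $\Lambda(\mathbf 1)_n=1$;*
- *$\Lambda(x)_n=0$ if $x_n$ has rank at most $1$.*

*Proof.* For a matrix $A$ and $k\ge0$, let $s_k(A)$ be its distance to the matrices of rank at most $k$. Then $s_k$ is absolutely homogeneous and nonincreasing in $k$, and
$$s_{k+l}(A+A')\le s_k(A)+s_l(A').$$

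By CH, enumerate $V$ without repetition as $\{x^\alpha:\alpha<\omega_1\}$, with $x^0=\mathbf 1$. We construct $r^\alpha\in\mathbb R^{\mathbb N}$ such that, for each finite $F\subseteq\omega_1$ and each $k$, all large $n$ satisfy
$$\sum_{\alpha\in F}t_\alpha r^\alpha_n\le s_k\Big(\sum_{\alpha\in F}t_\alpha x^\alpha_n\Big)\qquad\text{for all }t\in\mathbb R^F.\tag{5}$$
Note that (5) persists when $F$ or $k$ is made smaller. Start with $r^0_n=1$. This works because $s_k(\mathbf 1_n)=1$ for $n>k$.

At stage $\gamma>0$, write $\gamma$ as a nondecreasing union of finite sets $F_j$. Choose $n_1<n_2<\cdots$ such that (5) holds for $(F_j,2j)$ whenever $n\ge n_j$. Put $r^\gamma_n=0$ for $n<n_1$.

Let $n_j\le n<n_{j+1}$. Write $r(t)$ and $x(t)$ for the two sums in (5), with $F=F_j$. For all $t,t'$,
$$r(t)+r(t')\le s_{2j}\big(x(t)+x(t')\big)\le s_j\big(x(t)-x^\gamma_n\big)+s_j\big(x(t')+x^\gamma_n\big).$$
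As in the Hahn–Banach theorem, we can therefore choose $r^\gamma_n$ with
$$\sup_t\big(r(t)-s_j(x(t)-x^\gamma_n)\big)\le r^\gamma_n\le\inf_{t'}\big(s_j(x(t')+x^\gamma_n)-r(t')\big).$$
By homogeneity, (5) holds at $n$ for $(F_j\cup\{\gamma\},j)$. This completes the recursion.

Put $\lambda(x^\alpha)=r^\alpha$. Applying (5) to $t$ and $-t$ shows that $\lambda$ is $\mathbb R^{\mathbb N}$-linear modulo finitely supported sequences. It also shows that, for each $x$ and $k$, eventually $|\lambda(x)_n|\le s_k(x_n)$.

Hence $\Lambda_0(x)=\lambda(x)-i\lambda(ix)$ is $\mathbb C^{\mathbb N}$-linear in the same sense. It is eventually bounded by $2s_k(x_n)$, and $\operatorname{Re}\Lambda_0(\mathbf 1)_n=1$. Take $\Lambda(x)_n=\Lambda_0(x)_n/\Lambda_0(\mathbf 1)_n$, and use $k=0,1$. ∎

### Proof of Theorem C(3), and of Theorem B under CH

Let $E$ be an infinite-dimensional Banach space, $\mathscr S(\mathbb R^d)$, or $C^\infty(\Omega)$. For each $n$ we choose a biorthogonal system $(x_{n,k},\xi_{n,k})_{k\le n}$ in $E\times E'$ with two properties:

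- all $|\xi_{n,k}|$ are bounded by one continuous seminorm $p$;
- $\max_kp_j(x_{n,k})$ grows at most polynomially in $n$, for each $j$.

In a Banach space, take an Auerbach basis of an $n$-dimensional subspace and extend its coordinate functionals by Hahn–Banach.

In the function spaces, take a closed ball $\overline B(z_0,2r)\subseteq\Omega$ and $\theta\in C_c^\infty(B(0,1))$ with $\theta(0)=1$. Put
$$z_{n,k}=z_0+\tfrac{rk}{n}\mathbf e_1,\qquad\xi_{n,k}=\delta_{z_{n,k}},\qquad x_{n,k}(y)=\theta\big(n(y-z_{n,k})/r\big).$$

Now define
$$T[u_\varepsilon]=\iota\Big(\Lambda\big((\operatorname{diag}_{k\le n}\xi_{n,k}(u_{1/n}))_n\big)\Big).$$
By Lemma 8.1, this is a functional on $\mathcal G_E$ with $|Tu|\le2p(u)$. The set
$$\mathcal B=\Big\{\iota\Big(\big(\textstyle\sum_{k\in F_n}x_{n,k}\big)_n\Big):F_n\subseteq\{1,\dots,n\}\text{ for all }n\Big\}$$
is bounded. For $E=C^\infty(\Omega)$ it is also bounded in $\mathcal G_c(\Omega)$, so the following argument applies equally to the restriction of $T$ to $\mathcal G_c(\Omega)$.

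Suppose a basic functional $L$, given by a net $(L_\varepsilon)$, satisfies $|Tu-Lu|\le\varrho^3$ on $\mathcal B$. First take $F_n=\{k_n\}$, where $k_n$ maximizes $|L_{1/n}x_{n,k}|$. The diagonal matrices then have rank one, so $Tu=0$. Therefore
$$\max_k|L_{1/n}x_{n,k}|\le n^{-2}\qquad\text{for large }n.$$
Next take $F_n=\{1,\dots,n\}$. Then $Tu=\iota(1,1,\dots)$, whereas $|L_{1/n}u_{1/n}|\le1/n$ for large $n$. This is a contradiction.

So $T$ lies outside the closure of the basic functionals. This proves Theorem C(3) and refutes B(2). Functionals of the form $\langle\cdot,c\rangle$ are basic, and so are those given by integration against a generalized function. Hence B(1) and B(3) fail as well.

For B(4), choose $z_{n,k},x_{n,k}$ in dimension $d_1$ and $z'_{n,k},x'_{n,k}$ in dimension $d_2$ as above. On $\mathcal G_{\mathscr S}(\mathbb R^{d_1+d_2})$ define
$$K[w_\varepsilon]=\iota\big(\Lambda((W_n)_n)\big),\qquad W_n=\big(w_{1/n}(z_{n,k},z'_{n,l})\big)_{k,l\le n}.$$
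Since $\|W_n\|\le n\sup|w_{1/n}|$, this is a functional. If $w=u\otimes v$, every $W_n$ has rank at most one, so $Kw=0$. If $w=\iota\big((\sum_kx_{n,k}\otimes x'_{n,k})_n\big)$, every $W_n$ is the identity, so $Kw\ne0$. Thus the zero bilinear form has two different kernels, and B(4) fails. ∎
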